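\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{taller}[theorem]{$\!\!$}
\newenvironment{blanko}[1]%
{\begin{taller}{\normalfont\bfseries #1}\normalfont}{\end{taller}}

\newcommand{\catO}{\mathbb{O}}
\newcommand{\catP}{\mathbb{P}}
\newcommand{\Fin}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\ltnerve}{\mathrm{N}_{\ell t}}
\newcommand{\nop}{\mathrm{N}_{opd}}
\newcommand{\OpCat}{\mathtt{OpCat}}
\newcommand{\Catlt}{\mathtt{Cat}_{\ell t}}
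\newcommand{\SMGp}{\mathtt{SMGp}}
\newcommand{\TopPs}{\mathtt{TopPs}^{\mathrm{fr+sh}}}
\newcommand{\simp}{\mathbf{\Delta}}
\newcommand{\tEM}{\mathbf{\Delta}^{\mathsf{t}}}
\newcommand{\uuu}{\mathsf{u}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\fib}{\varphi}
\newcommand{\norm}[1]{\lvert #1\rvert}
\newcommand{\xto}{\xrightarrow}

\title[Operadic categories as simplicial groupoids: a direct proof]
{Operadic categories as simplicial groupoids:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Batanin, Kock, and Weber showed that operadic-category structures on a
  category correspond exactly to certain pseudo-simplicial groupoids, the
  operadic nerves. We give a short, self-contained proof of their theorem.
  The nerve is defined on every map of the simplex category by one formula,
  and its coherence becomes the statement that two order-preserving injections
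  with the same image are equal. The same equation, read backwards, recovers
  the cardinality functor. Neither the pita nerve nor Jardine's supercoherence
  theorem is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Background}

The operadic categories of Batanin and Markl~\cite{BM} are categories in which
every object has a finite cardinality and every morphism has a list of abstract
fibres. Each of them governs a kind of operad. Their axioms have been
reorganised several times. Lack~\cite{Lack} expressed them through skew monoidal
categories. Garner, Kock, and Weber~\cite{GKW} expressed them through decalage,
and showed that an operadic category with all cardinalities equal to $1$ is the
same thing as a simplicial set whose upper decalage is the nerve of a category.

Batanin, Kock, and Weber~\cite{BKW} extended this simplicial description to all
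operadic categories. Their \emph{operadic nerve} $\nop(\catO)$ consists of lists
of chains in $\catO$, and its top face operators take fibres. (Top faces of this
kind also occur in Carlier's work on hereditary species~\cite{Carlier}.) Taking
fibres twice reorders a list, so one family of simplicial identities holds only
up to permutations $\beta$. The main theorem of \cite{BKW} says that nothing is
lost in passing to $\nop(\catO)$, and determines which objects arise.

The proof in \cite{BKW} has two substantial parts. Coherence of the $\beta$ is
reduced to the case of the category $\Fin$ of finite sets. Then $\nop(\Fin)$ is
identified with a second object, the pita nerve, whose coherence is the main
theorem of a companion paper~\cite{pita}. For the converse, a simplicial map to
$\nop(\Fin)$ is built degree by degree, and the cardinality functor is extracted
from it.

\subsection*{Contributions of this paper}

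We replace both parts by one elementary equation. For maps of finite ordinals
$m\xto{f}n\xto{g}k$, write $\epsilon_{g,i}$ for the increasing enumeration of
the fibre of $g$ over $i$, and $f_i$ for the map induced by $f$ on fibres over
$i$. The equation is
\begin{equation}\label{eq:key}
  \epsilon_{gf,i}\circ\epsilon_{f_i,j}\;=\;\epsilon_{f,\,\epsilon_{g,i}(j)} .
\end{equation}
It holds because both sides enumerate the same subset of $m$ in increasing order.

\emph{The operadic nerve.} We do not build the nerve from face and degeneracy
operators. Instead we let an arbitrary map of $\simp$ act on a chain by
restricting the chain and taking the fibres over its new last object. These
operators compose up to the bijections $\epsilon$, and the associativity axiom
for a pseudofunctor is literally \eqref{eq:key}. This proves the following.

\medskip
\noindent{\bf Coherence Theorem.} (\ref{thm:coh}) {\em For every operadic
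category $\catO$, all formal diagrams of structure $2$-cells in $\nop(\catO)$
commute.}
\medskip

\emph{The way back.} In an abstract pseudo-simplicial groupoid of the right
kind, the inverses of the $\beta$ provide injections $\epsilon$, and the cube
equation for $\beta$ is again \eqref{eq:key}. Functoriality of cardinality and
its compatibility with fibre maps both follow from this in a few lines. We
obtain \cite[Main Theorem]{BKW} in its original form. The notation is recalled
in Sections~\ref{sec:opcat} and~\ref{sec:simp}.

\medskip
\noindent{\bf Main Theorem.} (\ref{thm:main}) {\em The following square is a
strict pullback of categories:}
\begin{equation}\label{eq:square}
\begin{tikzcd}[column sep=large]
  \OpCat \ar[r,"\nop"] \ar[d,"\mathrm{forget}"'] & \TopPs \ar[d,"\uuu^*"] \\
  \Catlt \ar[r,"\SSS\ltnerve"'] & {[(\tEM)\op,\SMGp]} .
\end{tikzcd}
\end{equation}

\emph{Sources.} The theorem, the operadic nerve and the shuffle condition are
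due to \cite{BKW}. So are the ideas behind the converse: fibres are read off
from the top faces, cardinality is hidden in $\beta_0$ and is functorial because
of the cube equation, and $\beta_0$ controls the higher $\beta_r$. The
simplicial reading of chosen local terminals comes from \cite{GKW}, and
\eqref{eq:A5} below is Lack's double slice condition~\cite{Lack} written for
chains. What we add is the closed formula for the nerve, and the use of
\eqref{eq:key} to carry out both directions. No result of these papers is
assumed.

\section{Operadic categories}\label{sec:opcat}

\subsection*{Finite sets and shuffles}

The category $\Fin$ has the ordinals $n=\{1,\dots,n\}$, $n\geq0$, as objects and
all functions as morphisms. For $g:n\to k$ and $i\in k$, let
$\epsilon_{g,i}:g^{-1}(i)\to n$ be the unique order-preserving injection in
$\Fin$ with image $\{s\mid g(s)=i\}$. For $f:m\to n$, the fibre map
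$f_i:(gf)^{-1}(i)\to g^{-1}(i)$ is defined by
\begin{equation}\label{eq:fi}
  f\circ\epsilon_{gf,i}=\epsilon_{g,i}\circ f_i .
\end{equation}

\begin{lemma}\label{lem:key}
  Equation~\eqref{eq:key} holds for all $m\xto{f}n\xto{g}k$ in $\Fin$, all
  $i\in k$, and all $j\in g^{-1}(i)$.
\end{lemma}

\begin{proof}
  Both sides are order-preserving injections into $m$, so it suffices to compare
  images. Put $s=\epsilon_{g,i}(j)$. Any $t$ with $f(t)=s$ has $gf(t)=i$, so it
  is of the form $\epsilon_{gf,i}(u)$. By \eqref{eq:fi}, we have
  $f(\epsilon_{gf,i}(u))=s$ if and only if $f_i(u)=j$.
\end{proof}

We write the elements of an ordinal sum $\sum_{i\in k}n_i$ as pairs $(i,j)$ with
$j\in n_i$, in lexicographic order. A \emph{shuffle} is a bijection
$\sum_{i\in k}n_i\to n$ that preserves the order on each summand. Every
$g:n\to k$ gives a shuffle
$$
  \epsilon_g:\sum_{i\in k}g^{-1}(i)\longrightarrow n,\qquad
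  (i,j)\longmapsto\epsilon_{g,i}(j),
$$
which is the identity if $k=1$ or $g=\id$. Conversely, a shuffle
$\sum_{i\in k}n_i\to n$ equals $\epsilon_g$ for a unique $g:n\to k$ with fibres
$n_i$, namely the map recording which summand each element comes from.

\subsection*{The axioms}

Let $\Catlt$ be the category of small categories with a chosen terminal object
in each connected component (\emph{chosen local terminals}), and of functors
preserving these objects. In a slice $\CC/R$ we always choose $\id_R$.

\begin{definition}[\cite{BM}, in the form of \cite{GKW}]
  An \emph{operadic category} is an object $\catO$ of $\Catlt$ with a functor
  $\norm{-}:\catO\to\Fin$ and functors $\fib_{R,i}:\catO/R\to\catO$ for
  $R\in\catO$ and $i\in\norm R$. For $T\xto{f}S\xto{g}R$, the values of
  $\fib_{R,i}$ on the object $g$ and on the morphism $f:gf\to g$ are written
  $g^{-1}(i)$ and $f_i$. We abbreviate $\epsilon_{\norm g,i}$ to
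  $\epsilon_{g,i}$ and $\epsilon_{\norm g}$ to $\epsilon_g$. The axioms are:
  \begin{enumerate}[label=(A\arabic*)]
    \item $\norm U=1$ for every chosen local terminal $U$.
    \item Each $\fib_{R,i}$ preserves chosen local terminals.
    \item $\norm{g^{-1}(i)}=\norm g^{-1}(i)$ and $\norm{f_i}=\norm f_i$.
    \item $\fib_{U,1}$ is the domain functor for every chosen local terminal $U$.
    \item For $V\xto{h}T\xto{f}S\xto{g}R$, $i\in\norm R$ and
      $j\in\norm g^{-1}(i)$, we have $(f_i)^{-1}(j)=f^{-1}(s)$ and
      $(h_i)_j=h_s$, where $s=\epsilon_{g,i}(j)$.
  \end{enumerate}
  The morphisms of $\OpCat$ are the \emph{strict operadic functors}: the
  morphisms of $\Catlt$ that commute with $\norm{-}$ and with all $\fib_{R,i}$.
\end{definition}

\section{Split augmented and top-pseudo-simplicial objects}\label{sec:simp}

\subsection*{The local-terminals nerve}

Let $\uuu:\tEM\to\simp$ be the inclusion of the subcategory of maps that
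preserve the top element. It contains all objects, and is generated by the
codegeneracies and the cofaces other than the top ones. So a presheaf on $\tEM$
is a simplicial object without its top face operators. We number the degrees as
in $\simp$, which is one higher than the numbering of $\tEM$ in \cite{BKW}.

An \emph{$n$-chain} in $\CC$ is a functor $y:[n]\to\CC$, that is, a diagram
$y_0\to\dots\to y_n$. For $\CC\in\Catlt$, the presheaf $\A=\ltnerve\CC$ on
$\tEM$ is given by
$$
  \A_n=\{\,n\text{-chains that end in a chosen local terminal}\,\},
$$
with $\tEM$ acting by precomposition. Any $n$-chain $y$ extends uniquely to an
element $y^+\in\A_{n+1}$, and every element of $\A_{n+1}$ arises in this way.
Thus $\A$ is the ordinary nerve moved up one degree, with extra top degeneracies
and with $\A_0\cong\pi_0\CC$.

\begin{lemma}[cf.~\cite{GKW}]\label{lem:ff}
  The functor $\ltnerve$ is fully faithful.
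\end{lemma}

\begin{proof}
  In positive degrees, a map $\ltnerve\CC\to\ltnerve\CC'$ is a map of ordinary
  nerves, hence a functor $p$. Compatibility with $s_0:\A_0\to\A_1$ shows that
  $p$ preserves chosen local terminals and that the map is given by $p$ in
  degree $0$ as well.
\end{proof}

\subsection*{Lists}

Let $\SMGp$ denote symmetric strict monoidal groupoids and symmetric strict
monoidal functors, with monoidal natural transformations as $2$-cells. The free
object $\SSS B$ on a set $B$ is the groupoid of finite lists in $B$. An arrow
$(b_i)_{i\in k}\to(b'_i)_{i\in k}$ is a permutation $\rho$ with
$b_i=b'_{\rho(i)}$ for all $i$. Functors and $2$-cells out of $\SSS B$ are freely
determined by their values on the \emph{generators}, the one-element lists, and
we always compute on these. A functor $\SSS B\to\SSS B'$ replaces each entry of
a list by a block of entries, and it sends $\rho$ to the block permutation
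$(i,j)\mapsto(\rho(i),j)$.

\subsection*{Top-pseudo-simplicial objects}

As in \cite{BKW}, pseudo-simplicial objects are presented by generators. A
\emph{top-pseudo-simplicial object} $\X$ in $\SMGp$ has objects $\X_n$ and
operators $d_i$ and $s_i$. These satisfy the simplicial identities strictly,
except that one family is replaced by invertible $2$-cells
$$
  \beta_r:d_{r+1}d_{r+1}\Rightarrow d_{r+1}d_{r+2}\ :\ \X_{r+2}\to\X_r
  \qquad(r\geq0).
$$
The \emph{structure cells} are the $\beta_r$ and the identity $2$-cells of the
other simplicial identities. They are required to be \emph{coherent}, that is,
to satisfy the seventeen families of equations of
Jardine~\cite[(1.4.1)--(1.4.17)]{Jardine}.

We shall not need the list. Each of its equations asserts that a \emph{formal
diagram} commutes: two composites of whiskered structure cells (and their
inverses), leading from one word in the $d_i$ and $s_i$ to another, are equal.
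For operadic nerves we prove that all formal diagrams commute. For the converse
we use only the following instances of the cube equation
\cite[(1.4.1)]{Jardine}:
\begin{align}
  d_0\beta_{r+1}&=\beta_r d_0 &&\text{on }\X_{r+3}, \tag{C1}\label{C1}\\
  d_1\beta_1\circ\beta_0d_2&=\beta_0d_3\circ\beta_0d_1
    &&\text{on }\X_3. \tag{C2}\label{C2}
\end{align}
Both sides of \eqref{C2} go from $d_1d_1d_1=d_1d_1d_2$ to $d_1d_2d_3$. The right
side passes through $d_1d_2d_1=d_1d_1d_3$.

\begin{definition}[\cite{BKW}]
  Suppose each $\X_n$ is free on a set. For a generator $x$ of $\X_{r+2}$, the
  list $d_{r+1}d_{r+2}x$ has one block for each entry of $d_{r+2}x$. The
  \emph{shuffle condition} asks that $\beta_r(x)^{-1}$ always be a shuffle of
  these blocks.

  The objects of $\TopPs$ are the levelwise free top-pseudo-simplicial objects
  that satisfy the shuffle condition. Its morphisms are the levelwise maps in
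  $\SMGp$ that commute strictly with all $d_i$, $s_i$ and $\beta_r$. The functor
  $\uuu^*$ forgets the top faces and the $\beta_r$.
\end{definition}

\section{The operadic nerve}\label{sec:nerve}

Let $\catO$ be an operadic category and put $\A=\ltnerve\catO$. An $n$-chain $y$
ending in $R$ is the same thing as an $n$-chain in $\catO/R$ ending in $\id_R$.
For $i\in\norm R$, let $y|_i$ be its image under $\fib_{R,i}$. By (A2), it
belongs to $\A_n$.

Let $\gamma:[l]\to[n]$ be a map in $\simp$, and let $g:S\to R$ be the arrow
$y_{\gamma(l)}\to y_n$ of $y$. The chain $(y|_i)\gamma$ ends in $g^{-1}(i)$. It
is the image of $y\gamma$ under the functor $\catO/S\to\catO/g^{-1}(i)$,
$f\mapsto f_i$. Applying the two halves of (A5) to the objects and arrows of
$y\gamma$ therefore gives
\begin{equation}\label{eq:A5}
  \bigl((y|_i)\gamma\bigr)\big|_j=(y\gamma)|_{\epsilon_{g,i}(j)}
  \qquad\text{for } j\in\norm{g^{-1}(i)}=\norm g^{-1}(i).
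\end{equation}

\begin{definition}\label{def:X}
  Put $\X_n=\SSS\A_n$. For any $\alpha:[m]\to[n]$ in $\simp$, define
  $\X(\alpha):\X_n\to\X_m$ on generators by
  $$
    \X(\alpha)(x)=\bigl((x\alpha)|_i\bigr)_{i\in\norm{x_{\alpha(m)}}} .
  $$
  Given also $\gamma:[l]\to[m]$, let $g$ be the arrow
  $x_{\alpha\gamma(l)}\to x_{\alpha(m)}$ of $x$. By \eqref{eq:A5} with
  $y=x\alpha$, entry $(i,j)$ of $\X(\gamma)\X(\alpha)x$ equals entry
  $\epsilon_{g,i}(j)$ of $\X(\alpha\gamma)x$. So we can define an invertible
  $2$-cell
  $$
    \mu_{\alpha,\gamma}:\X(\gamma)\X(\alpha)\Rightarrow\X(\alpha\gamma),
    \qquad \mu_{\alpha,\gamma}(x)=\epsilon_g .
  $$
\end{definition}

\begin{lemma}\label{lem:strict}
  If $\alpha$ is in $\tEM$, then $\X(\alpha)=\SSS\A(\alpha)$. If $\alpha$ or
  $\gamma$ is in $\tEM$, then $\mu_{\alpha,\gamma}$ is the identity.
\end{lemma}

\begin{proof}
  If $\alpha$ is in $\tEM$, then $x_{\alpha(m)}$ is a chosen local terminal. By
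  (A1) and (A4), the list $\X(\alpha)(x)$ has the single entry $x\alpha$. Also
  $\norm g$ has codomain $1$, so $\epsilon_g=\id$. If $\gamma$ is in $\tEM$,
  then $g$ is an identity, and again $\epsilon_g=\id$.
\end{proof}

\begin{blanko}{Faces, degeneracies, and $\beta$-cells.}
  The \emph{operadic nerve} $\nop(\catO)$ consists of the groupoids $\X_n$, the
  values $d_i$ and $s_i$ of $\X$ on cofaces and codegeneracies, and the
  following structure cells. Each simplicial identity comes from an equation
  $\alpha\gamma=\alpha'\gamma'$ in $\simp$, possibly with $\alpha'=\gamma'=\id$.
  We assign to it the cell $\mu_{\alpha',\gamma'}^{-1}\circ\mu_{\alpha,\gamma}$.

  The only side of a simplicial identity made of two top faces is
  $d_{r+1}d_{r+2}:\X_{r+2}\to\X_r$. By Lemma~\ref{lem:strict}, all structure
  cells are therefore identities except for the $\beta_r$, and $\beta_r^{-1}$ is
  the cell $\mu$ of two top cofaces. The same lemma gives
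  $\uuu^*\nop(\catO)=\SSS\ltnerve\catO$. The remaining structure is
  \begin{align}
    d_{n+1}(y^+)&=(y|_i)_{i\in\norm R}
      &&\text{for an $n$-chain $y$ ending in $R$,}\label{eq:top}\\
    \beta_r(y^+)^{-1}&=\epsilon_g
      &&\text{for an $(r+1)$-chain $y$ with last arrow $g$.}\label{eq:beta}
  \end{align}
  In particular the shuffle condition holds. These are the formulae that define
  the operadic nerve in \cite[Section~4]{BKW}, where $\epsilon_g^{-1}$ is called
  the $\pi$-part of the pita factorisation of $\norm g$.
\end{blanko}

\begin{lemma}\label{lem:mor}
  Let $\catP$ and $\catO$ be operadic categories. A morphism $p:\catP\to\catO$
  of $\Catlt$ is a strict operadic functor if and only if $\SSS\ltnerve(p)$
  commutes with the top faces and the $\beta$-cells of the operadic nerves.
\end{lemma}

\begin{proof}
  By \eqref{eq:top}, commuting with the top faces means that
  $\norm{pR}=\norm R$ and $p(y|_i)=(py)|_i$ for all $R$, $y$ and $i$. In other
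  words, $p$ preserves cardinalities of objects and commutes with the fibre
  functors. Given this, $\norm{pg}$ and $\norm g$ have fibres of the same sizes.
  By \eqref{eq:beta}, commuting with the $\beta$-cells then means that
  $\epsilon_{pg}=\epsilon_g$ for all $g$, that is, $\norm{pg}=\norm g$.
\end{proof}

\section{Coherence}

\begin{theorem}\label{thm:coh}
  The data $(\X,\mu)$ of Definition~\ref{def:X} form a normal pseudofunctor
  $\simp\op\to\SMGp$. All formal diagrams commute in $\nop(\catO)$, which is
  therefore an object of $\TopPs$.
\end{theorem}

\begin{proof}
  Identities belong to $\tEM$, so by Lemma~\ref{lem:strict} the functor
  $\X(\id)$ and the cells $\mu_{\id,\gamma}$ and $\mu_{\alpha,\id}$ are
  identities. For $[q]\xto{\delta}[l]\xto{\gamma}[m]\xto{\alpha}[n]$ we must show
  \begin{equation}\label{eq:assoc}
    \mu_{\alpha,\gamma\delta}\circ\mu_{\gamma,\delta}\X(\alpha)
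    =\mu_{\alpha\gamma,\delta}\circ\X(\delta)\mu_{\alpha,\gamma}.
  \end{equation}
  Take $x\in\A_n$, and consider its arrows
  $x_{\alpha\gamma\delta(q)}\xto{f}x_{\alpha\gamma(l)}\xto{g}x_{\alpha(m)}$.
  The arrow of the chain $(x\alpha)|_i$ from $\gamma\delta(q)$ to $\gamma(l)$ is
  $f_i$. So the two sides of \eqref{eq:assoc} move a position $(i,j,k)$ of
  $\X(\delta)\X(\gamma)\X(\alpha)x$ as follows:
  \begin{equation}\label{eq:routes}
  \begin{aligned}
    (i,j,k)&\longmapsto\bigl(i,\epsilon_{f_i,j}(k)\bigr)
      \longmapsto\epsilon_{gf,i}\bigl(\epsilon_{f_i,j}(k)\bigr),\\
    (i,j,k)&\longmapsto\bigl(\epsilon_{g,i}(j),k\bigr)
      \longmapsto\epsilon_{f,\,\epsilon_{g,i}(j)}(k).
  \end{aligned}
  \end{equation}
  Since $\norm{gf}=\norm g\norm f$ and $\norm{f_i}=\norm f_i$, the results agree
  by Lemma~\ref{lem:key}.

  The rest is the usual argument for pseudofunctors. Let
  $w=(\alpha_1,\dots,\alpha_e)$ be a composable word. Any bracketing of $w$ gives
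  a composite of cells $\mu$,
  $$
    \mu_w:\X(\alpha_e)\cdots\X(\alpha_1)\Rightarrow\X(\alpha_1\cdots\alpha_e).
  $$
  By \eqref{eq:assoc} it does not depend on the bracketing, and by normality it
  is unchanged by inserting identities into $w$. Suppose $w'$ is obtained from
  $w$ by applying a simplicial identity to a subword. Bracketing that subword
  first, we see that the whiskered structure cell from $w$ to $w'$ is
  $\mu_{w'}^{-1}\circ\mu_w$. Composites of such cells and their inverses
  telescope, so they depend only on the first and last word.
\end{proof}

By Lemma~\ref{lem:mor}, setting $\nop(p)=\SSS\ltnerve(p)$ now defines a functor
$\nop:\OpCat\to\TopPs$, and the square \eqref{eq:square} commutes.

\section{Operadic categories from simplicial groupoids}

\begin{theorem}\label{thm:converse}
  Let $\CC\in\Catlt$ and $\X\in\TopPs$ satisfy $\uuu^*\X=\SSS\ltnerve\CC$. Then
  exactly one operadic-category structure on $\CC$ has operadic nerve $\X$.
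\end{theorem}

\begin{proof}
  Formula~\eqref{eq:top} determines the cardinalities of objects and the fibre
  functors, and \eqref{eq:beta} then determines the cardinalities of arrows.
  This gives uniqueness. For existence, we use the two formulae as definitions
  and check the axioms. Put $\A=\ltnerve\CC$.

  \emph{Fibre functors.} Fix $R\in\CC$. An element of $\ltnerve(\CC/R)_n$ is an
  $n$-chain $y$ in $\CC$ ending in $R$. Send it to $d_{n+1}(y^+)$, a list of
  elements of $\A_n$. The strict identities
  $$
    d_id_{n+1}=d_nd_i\quad(i<n),\qquad s_id_{n+1}=d_{n+2}s_i\quad(i\leq n)
  $$
  say that this assignment commutes with the operators of $\tEM$. These act on
  lists entry by entry, and $\ltnerve(\CC/R)_0$ is a single point. Hence all the
  lists have the same length, which we call $\norm R$. Taking the $i$-th entry
  gives a map $\ltnerve(\CC/R)\to\ltnerve\CC$. By Lemma~\ref{lem:ff} it comes
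  from a morphism $\fib_{R,i}:\CC/R\to\CC$ in $\Catlt$. So (A2) and
  \eqref{eq:top} hold.

  If $x\in\A_n$ ends in $U$, then $x^+=s_nx$, and the identity $d_{n+1}s_n=\id$
  reads $(x|_i)_{i\in\norm U}=(x)$. This gives (A1) and (A4).

  \emph{Cardinalities of arrows.} For $g:S\to R$, the list $d_1d_1(g^+)$ has
  length $\norm S$, and the blocks of $d_1d_2(g^+)$ have lengths
  $\norm{g^{-1}(i)}$, for $i\in\norm R$. By the shuffle condition there is a
  unique map $\norm g:\norm S\to\norm R$ with
  $$
    \norm g^{-1}(i)=\norm{g^{-1}(i)}\qquad\text{and}\qquad
    \beta_0(g^+)^{-1}=\epsilon_{\norm g}.
  $$
  The first half of (A3) thus holds by construction. As before, we write
  $\epsilon_g$ and $\epsilon_{g,i}$ for $\epsilon_{\norm g}$ and
  $\epsilon_{\norm g,i}$.

  \emph{Fibres of fibres.} Let $y$ be an $(r+1)$-chain with last arrow $g$. Then
  $d_0^r(y^+)=g^+$, so \eqref{C1} gives $d_0^r\beta_r(y^+)=\beta_0(g^+)$. Since
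  $d_0$ acts entry by entry, $\beta_r(y^+)$ and $\beta_0(g^+)$ are the same
  permutation. This proves \eqref{eq:beta}.

  An arrow of $\SSS\A_r$ matches equal entries. So entry $(i,j)$ of
  $d_{r+1}d_{r+2}(y^+)$ equals entry $s=\epsilon_{g,i}(j)$ of
  $d_{r+1}d_{r+1}(y^+)$. For the $2$-chain $y=(f,g)$ this says
  $(f_i)^{-1}(j)=f^{-1}(s)$, and for the $3$-chain $y=(h,f,g)$ it says
  $(h_i)_j=h_s$. This is (A5).

  \emph{Functoriality of cardinality.} Let $y$ be the chain $T\xto{f}S\xto{g}R$.
  Then $d_1(y^+)=(gf)^+$, $d_2(y^+)=f^+$ and
  $d_3(y^+)=((f_i)^+)_{i\in\norm R}$. Invert \eqref{C2} and evaluate it at
  $y^+$. By \eqref{eq:beta}, the right side acts on the positions of
  $d_1d_2d_3(y^+)$ by the first line of \eqref{eq:routes}, and the left side by
  the second line. Hence
  $$
    \epsilon_{gf,i}\bigl(\epsilon_{f_i,j}(k)\bigr)
    =\epsilon_{f,\,\epsilon_{g,i}(j)}(k).
  $$
  Apply $\norm f$ to both sides. The right side becomes $\epsilon_{g,i}(j)$.
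  Every $u\in\norm{(gf)^{-1}(i)}$ has the form $\epsilon_{f_i,j}(k)$ with
  $j=\norm{f_i}(u)$, so we obtain
  \begin{equation}\label{eq:last}
    \norm f\circ\epsilon_{gf,i}=\epsilon_{g,i}\circ\norm{f_i}.
  \end{equation}
  Thus $\norm g\norm f$ takes the value $i$ on the image of $\epsilon_{gf,i}$,
  for every $i$. This means that $\norm g\norm f=\norm{gf}$. Comparing
  \eqref{eq:last} with \eqref{eq:fi} now gives $\norm{f_i}=\norm f_i$, the
  second half of (A3). Finally, $\norm{\id_R}$ is idempotent, and its fibres are
  singletons by (A1), (A2) and (A3). So it is the identity.

  We have made $\CC$ into an operadic category for which $\X$ satisfies
  \eqref{eq:top} and \eqref{eq:beta}. Its operadic nerve is therefore $\X$.
\end{proof}

\begin{remark}
  The proof used no coherence equations other than \eqref{C1} and \eqref{C2}. By
  Theorem~\ref{thm:coh}, when $\uuu^*\X=\SSS\ltnerve\CC$ and the shuffle
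  condition holds, these two imply all the others.
\end{remark}

\begin{theorem}[Batanin--Kock--Weber]\label{thm:main}
  The square \eqref{eq:square} is a strict pullback of categories.
\end{theorem}

\begin{proof}
  The objects of the pullback are the pairs $(\X,\CC)$ with
  $\uuu^*\X=\SSS\ltnerve\CC$. By Theorem~\ref{thm:converse}, the comparison
  functor from $\OpCat$ is bijective on objects. A morphism of the pullback is a
  pair $(F,p)$ with $F_n=\SSS\ltnerve(p)_n$ for all $n$. So it amounts to a
  morphism $p$ of $\Catlt$ such that $\SSS\ltnerve(p)$ commutes with the top
  faces and the $\beta$-cells. By Lemma~\ref{lem:mor}, these are exactly the
  strict operadic functors. The comparison functor is thus an isomorphism of
  categories.
\end{proof}

\end{document}
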